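\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}

\title{The Boycott effect for a suspension\\ sedimenting in a gently inclined vessel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study rigid spheres settling in a Stokes flow inside a vessel with sloping walls, and we prove the Boycott effect when the slopes are small. Starting from the particle dynamics, we show that the suspension fills the region below a horizontal interface. This interface falls faster than an isolated sphere, at the speed predicted by Ponder, Nakamura and Kuroda, until the vessel is clear. We also obtain the thickness of the clear layer under the ceiling and the slip velocity it induces, as computed formally by Acrivos and Herbolzheimer. The derivation goes through three successive limits: many particles, small slope, strong convection.
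\end{abstract}

\section{Introduction}

A basic model of sedimentation consists of identical inertialess spheres $B_i=B(X_i,R)$ in a vessel $\D\subset\R^3$ filled with viscous fluid. We use units in which the viscosity and the settling speed of an isolated sphere equal one. The velocity and the pressure then obey
\begin{equation}\label{micro}
\begin{aligned}
-\Delta u+\na p=0,\quad \dv u&=0\quad\text{in }\D\setminus\textstyle\bigcup_i\overline{B_i},\\
u|_{\pa\D}=0,\qquad D(u)&=0\quad\text{in each }B_i,\\
\int_{\pa B_i}\sigma(u,p)n=6\pi R\,e,\qquad \int_{\pa B_i}(X-X_i)\times\sigma(u,p)n&=0,
\end{aligned}
\end{equation}
and the spheres move according to $\dot X_i=u(X_i)$. Here $e=(0,0,1)$ points upward, $D(u)$ is the symmetric gradient, $\sigma(u,p)=2D(u)-pI$, and $n$ points into the fluid.

The rigorous theory of this model has followed two directions.
\begin{itemize}
\item For frozen configurations, the influence of the walls is partly understood. Mean settling speeds in containers are studied in \cite{HH,DG}. G\'erard-Varet and Mecherbet \cite{GVM} show that a prescribed particle-free layer along a vertical wall acts on the bulk as a Navier slip condition.
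\item For moving particles, the mean-field limit leads to the transport-Stokes system \cite{Ho18,Me,HS}. These works are set in the whole space. In bounded domains, the limit system without its settling term is well posed \cite{Le}.
\end{itemize}
Neither direction covers the best known effect of walls on sedimentation, which is recalled in the introduction of \cite{GVM}. Boycott \cite{Bo} observed in 1920 that blood clears much faster in a tilted tube than in an upright one. Ponder \cite{Po} and Nakamura and Kuroda \cite{NK} proposed an explanation. Particles fall away from the downward-facing wall and leave clear fluid there. If all this fluid rises at once to the top, then the suspension stays below a horizontal level $H(t)$, and
\begin{equation}\label{pnkwords}
-\dot H=1+\frac{\text{area of the horizontal projection of the submerged ceiling}}{\text{area of the interface}}.
\end{equation}
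This is the PNK law, on which the design of inclined settlers is based \cite{DA}. Acrivos and Herbolzheimer \cite{AH,HA} recovered it by a formal boundary layer analysis, in the limit where the convection number
\[
\Lambda=\frac{6\pi RN}{|\D|}=\frac{9\phi}{2R^2}
\]
is large. Here $N$ is the number of spheres and $\phi$ their volume fraction. They also predicted that the clear fluid rises in a layer of thickness $\sim\Lambda^{-1/3}$.

To our knowledge, these predictions have not been proved in any regime, from particles or from a continuous model. The law \eqref{pnkwords} presupposes that the clear fluid does not mix with the suspension and does not shield the floor, although it moves at a speed that diverges with $\Lambda$. We prove the predictions for vessels with gentle slopes, in the following setting.
\begin{itemize}
\item \emph{The vessel.} Let $b<c$ be smooth functions on $[0,L]$, describing the floor and the ceiling. We set $\omega=(0,L)\times(0,1)$ and
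\[
\Omega=\{(x,y,z):\ (x,y)\in\omega,\ b(x)<z<c(x)\}.
\]
The vessel is $\D=S_\eps^{-1}\Omega$, where $S_\eps(x,y,z)=(\eps x,\eps y,z)$. Its slopes are of order $\eps$. The parameter that governs convection turns out to be
\[
\lambda=\eps^2\Lambda .
\]
The radius $R$ is determined by $\lambda,\eps,N$.
\item \emph{The initial state.} The spheres initially fill the vessel evenly: $\D$ is split into $N$ cells $Q_i$ of equal volume with
\begin{equation}\label{init}
B\big(X_i(0),C_0^{-1}N^{-1/3}\big)\subset Q_i\subset B\big(X_i(0),C_0N^{-1/3}\big),
\end{equation}
where $C_0$ does not depend on $N$. A cubic lattice, carried onto $\D$ by a bi-Lipschitz map with constant Jacobian, is an example.
\item \emph{Deposition.} As in the PNK theory, the sediment is neglected. A sphere is withdrawn from \eqref{micro} when its centre reaches height $N^{-1/2}$ above the floor. We denote by $I(t)$ the set of spheres still in suspension.
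\end{itemize}
To write \eqref{pnkwords} precisely, let
\[
A(k)=|\{x:\ b(x)<k<c(x)\}|,\qquad F(k)=|\{x:\ b(x)<k\}|,
\]
and define $H(t)$ by
\begin{equation}\label{pnk}
t=\int_{H(t)}^{\max c}\frac{A(k)}{F(k)}\,dk\qquad\text{for }\ 0\le t\le T_*:=\int_{\min b}^{\max c}\frac{A(k)}{F(k)}\,dk ,
\end{equation}
with $H(t)=\min b$ for $t\ge T_*$. Thus $-\dot H=F/A=1+|\{c\le H\}|/A$. Unless the ceiling is horizontal, $T_*$ is smaller than the height of the vessel. Our main result is the following.

\begin{thm}\label{thm:main}
Assume that the vessel is convex, that is, $b$ is convex and $c$ is concave. Then for every $T>0$ and every Lipschitz function $\varphi$,
\[
\lim_{\lambda\to\infty}\ \limsup_{\eps\to0}\ \limsup_{N\to\infty}\ \sup_{0\le t\le T}\
\bigg|\frac{|\Omega|}{N}\sum_{i\in I(t)}\varphi\big(S_\eps X_i(t)\big)-\int_{\Omega\cap\{z<H(t)\}}\varphi\,\bigg|=0 .
\]
\end{thm}

The theorem includes the classical channel between two tilted plates, where the interface reaches $L$ times the speed of an isolated sphere (Section \ref{sec:final}). It does not cover slopes of order one, for which the problem remains open. The proof has three steps, one for each limit.

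\paragraph{Step 1: from the particles to a continuous model.}
The continuous model is
\begin{equation}\label{TS}
\begin{aligned}
\pa_t\rho+\dv\big(\rho(u-e)\big)&=0\quad\text{in }\R^3,& \rho(0)&=1_{\D},\\
-\Delta u+\na p=-\Lambda\rho e,\quad\dv u&=0\quad\text{in }\D,& u|_{\pa\D}&=0,
\end{aligned}
\end{equation}
where $u$ is extended by zero. Nothing enters through the ceiling, and the mass that crosses the floor keeps falling without acting on the fluid. A \emph{weak solution} is a distributional solution with $0\le\rho\le1$, $\rho$ weakly continuous in time, and $u(t)\in H^1_0(\D)$.

\begin{thm}\label{thm:mf}
Fix $\eps,\Lambda,T$ and assume that the vessel is convex. Then \eqref{TS} has a unique weak solution. For large $N$, no collision occurs on $[0,T]$, and
\[
\sup_{t\le T}\bigg|\frac{|\D|}{N}\sum_{i\in I(t)}\varphi(X_i(t))-\int_\D\rho(t)\varphi\,\bigg|\le C\|\varphi\|_{W^{1,\infty}}N^{-1/3}.
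\]
\end{thm}

The proof, in Section \ref{sec:mf}, adapts to a vessel the method of Hauray \cite{Ha}, used for sedimentation in \cite{Me,HS}. We also use the projection onto rigid motions, as in \cite{Ho21}.

\paragraph{Step 2: a two-layer model.}
This is the main step. As $\eps\to0$, the suspension occupies the region below a graph $z=h(t,x)$, where
\begin{equation}\label{film}
h_t=q_x-1,\qquad q=m(x,h)h_x,\qquad q|_{x=0,L}=0,\qquad h|_{t=0}=c .
\end{equation}
Throughout the paper we write
\[
a=c-b,\qquad s=\frac{h-b}{a},\qquad r=\big(s(1-s)\big)_+,\qquad m=\frac\lambda3\,a^3r^3 .
\]
The floor is dry where $h\le b$. Equation \eqref{film} degenerates on the ceiling, where the solution starts, and on the floor, where contact lines appear. Degenerate diffusions often develop infinite slopes at such places. We show in Appendix \ref{sec:app} that this one does not.

\begin{prop}\label{prop:film}
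For all smooth $b<c$ and all $\lambda>0$, there is a function $h$ on $[0,\infty)\times[0,L]$ with the following properties, where all bounds are uniform on bounded time intervals.
\begin{enumerate}
\item $h$ is Lipschitz and nonincreasing in time, and $b-t\le h<c$ for $t>0$.
\item For $t>0$, $h_x$ is locally Lipschitz on $\{x\in[0,L]:h>b\}$, and $r^2|h_{xx}|\le C$ on this set.
\item The flux $q$ is Lipschitz in $x$, and \eqref{film} holds, the first equation almost everywhere.
\end{enumerate}
\end{prop}

Let $g(\xi,s)$ be the Green function of $\pa_\xi^4$ on $(0,1)$ with clamped ends:
\begin{equation}\label{g}
g(\xi,s)=\tfrac16\xi^2(1-s)^2(3s-\xi-2s\xi)\quad\text{for }\xi\le s,\qquad g(\xi,s)=g(1-\xi,1-s).
\end{equation}
We extend it by zero outside $(0,1)^2$. With $\xi=(z-b)/a$, the density and velocity attached to $h$ are
\[
\bar\rho=1_\omega\,1_{\{b-t<z<h\}},\qquad \bar U=1_\omega\,(\psi_z,0,-\psi_x),\qquad \psi=-\lambda\, a^3h_x\,g(\xi,s).
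\]

\begin{thm}\label{thm:thin}
Let $b<c$ be arbitrary smooth functions and fix $\lambda,T$. For each $\eps$, let $(\rho,u)$ be any weak solution of \eqref{TS} with $\Lambda=\lambda\eps^{-2}$. Set $\rho^\eps=\rho\circ S_\eps^{-1}$ and $U^\eps=(\eps u_1,\eps u_2,u_3)\circ S_\eps^{-1}$. Then, as $\eps\to0$,
\[
\sup_{t\le T}\|\rho^\eps-\bar\rho\|_{L^1(\R^3)}\to0,\qquad
\|\pa_z(U^\eps_j-\bar U_j)\|_{L^2((0,T)\times\Omega)}\to0\quad(j=1,2).
\]
\end{thm}

\begin{itemize}
\item Rigorous lubrication limits such as \cite{GP,BG} deal with smooth graphs of positive thickness. Here the interface of $\rho^\eps$ may fold or form filaments, and the limit holds through the formation of dry regions and up to extinction.
\item The proof, in Section \ref{sec:thin}, uses the potential energy measured from the moving interface. Weighting a volume error by the distance to an interface is an idea found in \cite{FH}, where surface tension provides the main control. Here the control comes from gravity alone, in the spirit of \cite{BC}.
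\end{itemize}

\paragraph{Step 3: the PNK law and the clear layer.}
We finally let $\lambda\to\infty$ in \eqref{film}. We denote by $\med$ the median of three numbers.

\begin{thm}\label{thm:pnk}
Assume that the set $\{x:b(x)<k<c(x)\}$ is an interval for each $k$. As $\lambda\to\infty$, the following holds.
\begin{enumerate}
\item $\max(h,b)\to\med(b,H,c)$ uniformly on $[0,T]\times[0,L]$, for every $T$.
\item Suppose that $c'>0$ on $(0,\bar x)$, and let $\mathcal R=\{(t,x):t>0,\ 0<x<\bar x,\ c(x)<H(t)\}$. Then
\[
\lambda^{1/3}(c-h)\to\delta(x):=\Big(\frac{3x}{c'(x)}\Big)^{1/3}\quad\text{locally uniformly in }\mathcal R .
\]
Moreover, in the variables $(t,x,\xi)$,
\[
\lambda^{-1/3}\,\bar U_1\to\tfrac12\,c'\delta^2\,\xi(3\xi-2)\quad\text{in }L^1_{loc}\big(\mathcal R\times(0,1)\big).
\]
\end{enumerate}
\end{thm}

This is proved in Section \ref{sec:pnk}. The second item is the cube-root law of \cite{AH}, together with the slip that the clear layer imposes on the suspension. Convex vessels satisfy the assumption of Theorem \ref{thm:pnk}. Hence Theorem \ref{thm:main} follows from Theorems \ref{thm:mf}, \ref{thm:thin} and \ref{thm:pnk} by the triangle inequality.

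\section{Approximation of the particle dynamics}\label{sec:mf}

In this section $\eps,\Lambda,T$ are fixed and $\D$ is convex. We set $\gamma=\Lambda|\D|=6\pi RN$, so that $R$ is of order $1/N$.

\subsection{Green function and continuous model}

The vessel is a convex domain of polyhedral type. By \cite[Theorem 11.5.5]{MR}, restated in \cite[Section 2.2]{BLV}, the velocity Green matrix of the Dirichlet Stokes problem in such a domain satisfies
\begin{equation}\label{green}
|G(X,Y)|\le \frac{C}{|X-Y|},\qquad |\na_XG(X,Y)|+|\na_YG(X,Y)|\le\frac{C}{|X-Y|^2}.
\end{equation}
Let $K(X,Y)=-G(X,Y)e$, extended by zero when $X$ or $Y$ is outside $\D$. As $G$ vanishes at the boundary, \eqref{green} gives, in all of $\R^3$,
\begin{equation}\label{K}
\begin{aligned}
|K(X,Y)-K(X',Y)|&\le C|X-X'|\big(|X-Y|^{-2}+|X'-Y|^{-2}\big),\\
|K(X,Y)|&\le C\dist(X,\D^c)\,|X-Y|^{-2},
\end{aligned}
\end{equation}
and the same bounds with the roles of the two variables exchanged.

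For a weak solution of \eqref{TS}, the field $u=\Lambda\int K(\cdot,Y)\rho(Y)\,dY$ is therefore Lipschitz on $\R^3$ and divergence free. The flow $Z_t$ of $u-e$ preserves volume, $\rho(t)=1_{Z_t(\D)}$, and
\begin{equation}\label{fixed}
u(t,X)=\Lambda\int_\D K\big(X,Z_t(Y)\big)\,dY .
\end{equation}
For any volume-preserving flow, the right-hand side has a bounded Lipschitz constant. By \eqref{K}, it is also Lipschitz with respect to $Z_t$ in the supremum norm. Picard iteration on \eqref{fixed} thus gives global existence and uniqueness.

\subsection{Velocities of the spheres}

\begin{lem}\label{lem:vel}
Consider \eqref{micro} with at most $N$ spheres. Assume that for all $i$ and all $j\ne i$,
\[
|X_i-X_j|\ge N^{-2/5},\qquad \dist(X_i,\pa\D)\ge C_*^{-1}N^{-1/2},\qquad \frac1N\sum_{k\ne i}|X_i-X_k|^{-2}\le C_* .
\]
Then, for large $N$,
\[
\Big|u(X_i)+e-\frac\gamma N\sum_{j\neq i}K(X_i,X_j)\Big|\le CN^{-1/2}.
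\]
\end{lem}

\begin{proof}
Let $\mathcal H$ be the space of divergence-free fields in $H^1_0(\D)$, with scalar product $\langle v,w\rangle=\int\na v:\na w$. Let $\Pi$ be the orthogonal projection onto the fields that are rigid on every $B_j$. For $f\in\R^3$, define
\[
v_{j,f}=\frac1{|\pa B_j|}\int_{\pa B_j}G(\cdot,Y)f\,dY,\qquad \tilde u=-\frac\gamma N\sum_jv_{j,e}.
\]
Then $\langle v_{j,f},w\rangle$ is the mean of $f\cdot w$ over $\pa B_j$. The weak formulation of \eqref{micro} reads $u=\Pi\tilde u$, so that
\begin{equation}\label{split}
f\cdot u(X_i)=\langle v_{i,f},\tilde u\rangle-\langle v_{i,f},(1-\Pi)\tilde u\rangle .
\end{equation}

Let $\Phi$ be the Oseen tensor. For $Y\in\overline{B_j}$, the difference $G(\cdot,Y)-\Phi(\cdot-Y)$ solves the homogeneous Stokes equation in $\D$. It is $O(N^{1/2})$ on the sphere of centre $X_j$ and radius $N^{-1/2}/(2C_*)$. By interior estimates, it is $O(N^{1/2})$ on $\overline{B_j}$, and its gradient is $O(N)$ there. By Stokes' solution for a translating sphere, the mean of $\Phi(X-Y)$ over $Y\in\pa B_j$ equals $I/(6\pi R)$ for all $X\in\overline{B_j}$. Hence, for $|f|=1$,
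\[
v_{j,f}=\frac{f}{6\pi R}+O(N^{1/2}),\quad \na v_{j,f}=O(N)\quad\text{on }B_j,\qquad \|v_{j,f}\|_{\mathcal H}^2\le CN .
\]
Using \eqref{green} for the other spheres, we find $|\na\tilde u|\le C$ on $\bigcup_jB_j$, and
\[
\langle v_{i,f},\tilde u\rangle=f\cdot\Big(-e+\frac\gamma N\sum_{j\ne i}K(X_i,X_j)\Big)+O(N^{-1/2}).
\]

A divergence-free field with zero mean on $B_j$ has a divergence-free extension in $H^1_0(B(X_j,2R))$ with comparable Dirichlet energy; see \cite[Section 2]{GVM}. We apply this to $\tilde u$ minus its mean on $B_j$, and subtract all the extensions from $\tilde u$. The resulting field is constant on each sphere. Therefore
\[
\|(1-\Pi)\tilde u\|_{\mathcal H}\le C\|\na\tilde u\|_{L^2(\bigcup B_j)}\le C(NR^3)^{1/2}\le C/N,
\]
and the last term of \eqref{split} is $O(N^{-1/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mf}}

We let the centre of a withdrawn sphere fall with velocity $-e$, so that all $N$ trajectories are defined. Set
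\[
\eta=\max_i\sup_{Y\in Q_i}|X_i-Z_t(Y)|,\qquad d=\min_{i\ne j}|X_i-X_j|,\qquad d_w=\min_{i,\,\ell}\ell(X_i),
\]
where $\ell$ runs over the five functions $x$, $L/\eps-x$, $y$, $1/\eps-y$ and $c(\eps x)-z$. We work on the largest time interval in $[0,T]$ on which
\begin{equation}\label{boot}
\eta\le N^{-3/10},\qquad \min(d,d_w)\ge N^{-2/5}.
\end{equation}

We first bound $\Sigma_i=\frac1N\sum_{j\ne i}|X_i-X_j|^{-2}$. If $|X_i-X_j|\le2\eta$, then $Z_t(Q_j)\subset B(X_i,3\eta)$, so there are at most $CN\eta^3$ such indices. For the other indices, $|X_i-Z_t(Y)|\le\frac32|X_i-X_j|$ when $Y\in Q_j$. Thus
\[
\Sigma_i\le C\frac{\eta^3}{d^2}+C\int_\D|X_i-Z_t(Y)|^{-2}dY\le C .
\]
Lemma \ref{lem:vel} therefore applies to the spheres in suspension. The withdrawn centres stay within $N^{-1/2}$ of $\D^c$. By \eqref{K}, their interactions with any other centre sum to $O(N^{-1/2})$. So for all $1\le i\le N$,
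\begin{equation}\label{ode}
\dot X_i=-e+v_i+O(N^{-1/2}),\qquad v_i=\frac\gamma N\sum_{j\ne i}K(X_i,X_j),
\end{equation}
where the sum now includes the withdrawn spheres.

By \eqref{K} and \eqref{boot},
\[
|v_i-v_k|\le C|X_i-X_k|(\Sigma_i+\Sigma_k)+\frac{C}{N|X_i-X_k|}\le C|X_i-X_k| .
\]
Since $N^{-1/2}\le d$, we get $\dot d\ge-Cd$. Next, each function $\ell$ satisfies $-e\cdot\na\ell\ge0$, and $|v_i|\le C\dist(X_i,\D^c)\le C\ell(X_i)$. Hence $\dot d_w\ge-Cd_w$. Finally, by \eqref{fixed},
\[
v_i-u(X_i)=\Lambda\sum_{j\ne i}\int_{Q_j}\big[K(X_i,X_j)-K(X_i,Z_t(Y))\big]dY-\Lambda\int_{Q_i}K(X_i,Z_t(Y))\,dY .
\]
The sum is $O(\eta)$ by \eqref{K}, and the last integral is $O(\eta^2)$. As $u$ is Lipschitz, $\dot\eta\le C\eta+CN^{-1/2}$.

Together with \eqref{init}, these inequalities give $\eta\le CN^{-1/3}$ and $\min(d,d_w)\ge N^{-1/3}/C$. For large $N$ this improves \eqref{boot}, so the bounds hold on $[0,T]$. For $Y\in Q_i$, the conditions $i\in I(t)$ and $Z_t(Y)\in\D$ are equivalent, unless $Z_t(Y)$ is within $CN^{-1/3}$ of $\pa\D$. The exceptional $Y$ form a set of volume $O(N^{-1/3})$, and the theorem follows. \qed

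\section{The two-layer approximation}\label{sec:thin}

We prove Theorem \ref{thm:thin}. Constants may depend on $b,c,\lambda,T$, but not on $\eps$. We drop the superscripts on $\rho^\eps,U^\eps$, and write $V'=(V_1,V_2)$, $\na'=(\pa_x,\pa_y)$. Now $\mathcal H$ denotes the divergence-free fields in $H^1_0(\Omega)$, extended by zero. The rescaled system is
\begin{equation}\label{resc}
\pa_t\rho+\dv(\rho(U-e))=0,\qquad \B_\eps(U,V)=-\lambda\int\rho V_3\quad\text{for all }V\in\mathcal H,
\end{equation}
where
\[
\B_\eps(U,V)=\int_\Omega\pa_zU'\cdot\pa_zV'+\eps^2\big(\na'U':\na'V'+\pa_zU_3\,\pa_zV_3\big)+\eps^4\,\na'U_3\cdot\na'V_3 .
\]
Outside $\overline\Omega$ the transport velocity is $-e$. Hence $\rho$ is supported in $\{(x,y)\in\overline\omega,\ b-t\le z\le c\}$. By mollification, Lipschitz functions are admissible test functions in the transport equation. Testing with $z$, and taking $V=U$ in \eqref{resc}, gives
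\begin{equation}\label{energy}
\int_0^T\B_\eps(U,U)\,dt=-\lambda\int_0^T\!\!\int\rho U_3\le C .
\end{equation}

\subsection{The hydrostatic flow}

Let $\theta=z-h(t,x)$. For every $V\in\mathcal H$,
\begin{equation}\label{null}
\int\bar\rho\,V\cdot\na\theta=\int_\Omega V\cdot\na\min(\theta,0)=0 .
\end{equation}

\begin{lem}\label{lem:hydro}
The field $\bar U$ has the following properties.
\begin{enumerate}
\item $|\bar U\cdot\na\theta-q_x|\le C|\theta|$ almost everywhere in $(0,T)\times\omega\times\R$.
\item There are $\Phi^n\in L^2(0,T;\mathcal H)$ such that $\pa_z(\Phi^n)'\to\pa_z\bar U'$ and $\Phi^n_3\to\bar U_3$ in $L^2((0,T)\times\Omega)$.
\item For almost every $t$, one has $\B_0(\bar U,V)=-\lambda\int\bar\rho V_3$ for all $V\in\mathcal H$, and also for $V=\bar U$.
\end{enumerate}
\end{lem}

\begin{proof}
From \eqref{g} we read
\[
g(s,s)=\tfrac13r^3,\qquad |g|+|g_\xi|\le Cr^2,\qquad |g_s|+|g_{\xi\xi}|+|g_{\xi s}|\le Cr .
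\]
By Proposition \ref{prop:film}, $h_x$ and $r^2h_{xx}$ are bounded. Thus $\psi$ and $\psi_z$ have bounded gradients in $(x,z)$ on $\{h>b\}$. Both are $O(r^2)$, so they are Lipschitz on $[0,L]\times\R$. They vanish outside the vessel, and at $x=0,L$ because $q$ does.

\emph{Item 1.} The function $\bar U\cdot\na\theta=-\psi_x-h_x\psi_z$ has a bounded $z$ derivative. At almost every $x$ where $h>b$, its value at $z=h$ is $-\frac{d}{dx}\psi(x,h)=q_x$. At almost every $x$ where $h\le b$, both $\bar U$ and $q_x$ vanish.

\emph{Item 2.} Multiply $\psi$ by cut-off functions of $x$, $z-b$ and $c-z$ that vary at distance $1/n$ from the boundary. Note that $\psi$ vanishes linearly at $x=0,L$ and quadratically on the floor and ceiling, where $\psi_z$ vanishes linearly. So the derivatives $\pa_x$ and $\pa_z^2$ of the product are uniformly bounded and converge almost everywhere. Mollifying in $(x,z)$ gives smooth compactly supported $\psi^n$. We take $\Phi^n=\chi_n(y)(\psi^n_z,0,-\psi^n_x)$, with cut-offs $\chi_n\to1$.

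\emph{Item 3.} By the definition of $g$, in $\Omega$ we have $\pa_z^2\bar U_1=\pi(t,x)+\lambda h_x\bar\rho$ for some bounded function $\pi$. For $V\in\mathcal H$, we have $\int\pi V_1=0$, since $(\pi,0,0)$ is a gradient. Using \eqref{null},
\[
\B_0(\bar U,V)=-\lambda\int\bar\rho\,h_xV_1=-\lambda\int\bar\rho V_3 .
\]
The case $V=\bar U$ follows from item 2.
\end{proof}

\subsection{Proof of Theorem \ref{thm:thin}}

Let $\zeta=\rho-\bar\rho$. Since $0\le\rho\le1$ and $h\ge b-t$, we have $\zeta\theta\ge0$. The relative energy is
\[
E(t)=\int\zeta\theta=\int|\zeta|\,|z-h|,\qquad E(0)=0 .
\]
As $|\zeta|\le1$, on each vertical line we have $\int|\zeta||z-h|\,dz\ge\frac14(\int|\zeta|\,dz)^2$. Hence
\begin{equation}\label{coerc}
\int_\omega\Big(\int|\zeta|\,dz\Big)^2\le4E .
\end{equation}

By \eqref{film}, $\theta_t-\theta_z=-q_x$. Therefore
\[
\frac d{dt}\int\rho\theta=\int\rho\,(U\cdot\na\theta-q_x),\qquad
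\frac d{dt}\int\bar\rho\theta=-\frac12\frac d{dt}\int_\omega(h-b+t)^2=-\int\bar\rho\,q_x .
\]
Subtracting and using \eqref{null}, we obtain $\dot E=\int\zeta\,(U\cdot\na\theta-q_x)$. We split this as
\[
\dot E=\int\zeta\,(U_3-\bar U_3)-\int\zeta\,h_x(U_1-\bar U_1)+\int\zeta\,(\bar U\cdot\na\theta-q_x)=:J_1+J_2+J_3 .
\]

Set $\mathcal Q=\B_0(U-\bar U,U-\bar U)$ and $\mathcal N_\eps=-\lambda\int\rho\bar U_3-\B_0(U,\bar U)$. By \eqref{resc} and item 3 of Lemma \ref{lem:hydro},
\[
\lambda J_1=-\B_\eps(U,U)+2\B_0(U,\bar U)-\B_0(\bar U,\bar U)+\mathcal N_\eps\le-\mathcal Q+\mathcal N_\eps .
\]
The function $U_1-\bar U_1$ vanishes on the floor, so its supremum on a vertical line is controlled by the $L^2$ norm of its $z$ derivative on that line. With \eqref{coerc}, this gives $|J_2|\le CE^{1/2}\mathcal Q^{1/2}$. Item 1 of the lemma gives $|J_3|\le CE$. Altogether,
\begin{equation}\label{gron}
\dot E+\frac1{2\lambda}\mathcal Q\le CE+\frac1\lambda|\mathcal N_\eps| .
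\end{equation}

It remains to estimate $\mathcal N_\eps$. Taking $V=\Phi^n$ in \eqref{resc}, we find
\[
\mathcal N_\eps=-\lambda\int\rho\,(\bar U_3-\Phi^n_3)-\B_0(U,\bar U-\Phi^n)+(\B_\eps-\B_0)(U,\Phi^n).
\]
By \eqref{energy}, the first two terms tend to zero in $L^1(0,T)$ as $n\to\infty$, uniformly in $\eps$. The last one is bounded in $L^1(0,T)$ by $C\eps\|\Phi^n\|_{L^2(0,T;H^1)}$. Thus $\mathcal N_\eps\to0$ in $L^1(0,T)$. Gronwall's lemma in \eqref{gron} shows that $\sup_{t\le T}E+\int_0^T\mathcal Q\,dt\to0$, and \eqref{coerc} concludes the proof. \qed

\section{The limit of strong convection}\label{sec:pnk}

We prove Theorem \ref{thm:pnk}. Constants are now independent of $\lambda$. Since $h_t\le0$, we have $q_x\le1$. As $q$ vanishes at both ends,
\begin{equation}\label{flux}
|q|\le L .
\end{equation}
We write $\hat h=\max(h,b)$ and $V_\lambda(t)=\int_0^L(\hat h-b)\,dx$. The volume below the level $k$ is $\mathcal V(k)=\int_{\min b}^kA$. It is continuous and strictly increasing on $[\min b,\max c]$.

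\subsection{The interface becomes horizontal}

\begin{lem}\label{lem:shape}
For any sequences $\lambda_n\to\infty$ and $t_n\ge0$, a subsequence of $\hat h(t_n,\cdot)$ converges uniformly to $\med(b,k,c)$, for some $k\in[\min b,\max c]$.
\end{lem}

\begin{proof}
Let $\hat s=(\hat h-b)/a\in[0,1]$. By \eqref{flux}, the function $\int_0^{\hat s}\tau^3(1-\tau)^3d\tau$ is Lipschitz in $x$, uniformly for $\lambda\ge1$. So a subsequence of $\hat h(t_n)$ converges uniformly to a continuous $f$ with $b\le f\le c$. On compact subsets of $O=\{b<f<c\}$, \eqref{flux} gives $|h_x|\le C/\lambda_n$. Hence $f$ is locally constant on $O$.

If $O$ is empty, then $f\equiv b$ or $f\equiv c$, and we are done. Otherwise, let $J$ be a component of $O$, with $f=k$ on $J$. The set $J$ is open and closed in the interval $\{b<k<c\}$, so it equals this interval. Each component of $[0,L]\setminus J$ is then covered by the disjoint closed sets $\{b\ge k\}$ and $\{c\le k\}$. It must lie in one of them.

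Suppose that $b\ge k$ on the component $[x_+,L]$ to the right of $J$. The other cases are symmetric. We have $f(x_+)=b(x_+)$, and we claim that $f=b$ on $[x_+,L]$. If not, some component $J'$ of $O$ has a left endpoint $x'\ge x_+$ at which $f=b$. The value of $f$ on $J'$ is $k'=b(x')\ge k$. The alternative above, applied to $J'$, gives $b\ge k'$ on $[0,x']$. This contradicts $b<k$ on $J$. Thus $f=\med(b,k,c)$.
\end{proof}

\subsection{The PNK law}

For every level $k$ and almost every time,
\begin{equation}\label{level}
\frac d{dt}\int_0^L\big(h-\max(k,b)\big)_+dx\le-\big|\{h>\max(k,b)\}\big| .
\end{equation}
Indeed, the left-hand side is the integral of $q_x-1$ over the set on the right. Consider an endpoint of a component of this set. Either it is $0$, $L$ or a point where $h=b$, and then $q=0$. Or $h=k>b$ there, and then $q\ge0$ at a left endpoint and $q\le0$ at a right endpoint. This proves \eqref{level}. For $k=\min b$ only the first case occurs, so that
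\[
\dot V_\lambda=-|\{h>b\}| .
\]

Along a subsequence, $V_\lambda$ thus converges locally uniformly to a nonincreasing Lipschitz function $V=\mathcal V(\tilde H)$, with $\tilde H(0)=\max c$. The level in Lemma \ref{lem:shape} is determined by the volume. Hence $\hat h\to\med(b,\tilde H,c)$ uniformly on $[0,T]\times[0,L]$.

Let $t_1<t_2$. At any point where $b<\tilde H$, we have $h>b$ for large $\lambda$. By Fatou's lemma,
\[
V(t_1)-V(t_2)\ge\int_{t_1}^{t_2}F(\tilde H(t))\,dt .
\]
For the opposite bound, we must exclude a thin film of suspension that feeds the floor above the interface. Take $k=\tilde H(t_1)$ in \eqref{level}. This gives
\[
\int_{t_1}^{t_2}\big|\{h>b\}\cap\{b\ge k\}\big|\,dt\le\int_0^L\big(h(t_1)-\max(k,b)\big)_+dx\longrightarrow0 .
\]
Consequently $V(t_1)-V(t_2)\le(t_2-t_1)F(\tilde H(t_1))$.

The two bounds show that $\dot V=-F\circ\mathcal V^{-1}(V)$ almost everywhere. Since $F\circ\mathcal V^{-1}$ is nondecreasing, this equation has at most one Lipschitz solution with given initial value. By \eqref{pnk}, $\mathcal V(H)$ is a solution. So $\tilde H=H$ and the whole family converges, which proves item 1.

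\subsection{The clear layer}

Let $d=c-h$. Fix $(t_2,x_2)\in\mathcal R$, $0<t_0<t_1<t_2$ and $0<x_0<x_1<x_2$. It is enough to work on $[t_0,t_1]\times[x_0,x_1]$.

By item 1, $d\to0$ uniformly on $[0,t_2]\times[0,x_2]$. Moreover $x-q=\int_0^xd_t$ and $d_t\ge0$, so that
\begin{equation}\label{qx}
\int_0^{t_2}\sup_{x\le x_2}|q-x|\,dt\le\int_0^{x_2}d(t_2,x)\,dx\longrightarrow0 .
\end{equation}
We can thus choose times $t^-\in(0,t_0)$ and $t^+\in(t_1,t_2)$, depending on $\lambda$, at which $q\to x$ uniformly on $[0,x_2]$. As $d$ is monotone in time, it suffices to prove that $\lambda^{1/3}d\to\delta$ at these two times.

We have $q=\frac\lambda3d^3s^3(c'-d_x)$ and $s\to1$. At the times $t^\pm$, this reads
\[
d_x=c'\Big(1-(1+o(1))\frac{\delta^3}{\lambda d^3}\Big)\quad\text{uniformly on }[x_0,x_2].
\]
Fix $0<\eta<1$ and set $f_\pm=d-(1\pm\eta)\lambda^{-1/3}\delta$. There is $\kappa>0$ such that, for large $\lambda$, we have $f_+'\ge\kappa$ wherever $f_+\ge0$, and $f_-'\le-\kappa$ wherever $f_-\le0$. If $f_+\ge0$ at some point of $[x_0,x_1]$, then $f_+(x_2)\ge\kappa(x_2-x_1)$. This is impossible since $f_+\to0$. In the same way, $f_->0$ on $[x_0,x_1]$. Hence $\lambda^{1/3}d\to\delta$ uniformly.

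Finally, for $\xi<s$, formula \eqref{g} gives
\[
\bar U_1=\frac{3q}{2ds^3}\,\xi\big((1+2s)\xi-2s\big).
\]
The limit of $\lambda^{-1/3}\bar U_1$ follows from \eqref{qx} and the identity $3x=c'\delta^3$. This completes the proof of Theorem \ref{thm:pnk}. \qed

\section{Final comments}\label{sec:final}

\subsection{The tilted channel}

Take $b=x$ and $c=x+1$, with $L>1$. The vessel lies between two parallel plates and has height $L+1$. Here $F(k)=\min(k,L)$ and $A(k)=F(k)-(k-1)_+$. While $1<H<L$, the PNK law is $\dot H=-H$, and the clearing time is
\[
T_*=1+\log L+\frac1{2L}.
\]
An upright vessel of the same height needs time $L+1$. So the acceleration in Theorem \ref{thm:main} can be arbitrarily large.

The condition $\lambda\to\infty$ cannot be replaced by $\Lambda\to\infty$. For fixed $\lambda$, $\Lambda=\lambda\eps^{-2}$ still diverges, but the limit is given by \eqref{film}. Since $h<c$, a clear layer of positive thickness then remains under the whole ceiling.

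\subsection{Depletion layer and apparent slip}

In \cite{GVM} the thickness $d$ of the depletion layer is prescribed. For a homogeneous suspension, a formal expansion there gives an upward slip equal to $d^2/2$ times the buoyancy along the wall. This is the mechanism of intrinsic convection.

In Theorem \ref{thm:pnk} the layer is created by the dynamics. The bulk velocity vanishes on the floor and carries no net flux at leading order. At the edge of the layer it equals
\[
\tfrac12\lambda^{1/3}c'\delta^2\sim\tfrac12\lambda c'd^2,
\]
which is the same wall law, with tangential buoyancy $\lambda c'$. The thickness $d$ is selected by the requirement that the layer evacuate the clear fluid produced upstream: $\frac13\lambda c'd^3\sim x$.

\subsection{Open questions}

The constant in \eqref{gron} grows with $\lambda$, which is why the limits are taken successively. The limit $\Lambda\to\infty$ in a fixed vessel would require a stability estimate for the clear layer that is uniform in $\Lambda$, and we do not have one. We also leave open walls that depend on both horizontal variables, and the motion of the sediment along the floor.

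\appendix
\section{Estimates for the two-layer equation}\label{sec:app}

We prove Proposition \ref{prop:film} by regularization. Let $\chi$ be smooth and nondecreasing, with $\chi(\tau)=1$ for $\tau\le\frac12$ and $\chi(\tau)=\tau$ for $\tau\ge2$. For small $\nu>0$, we replace $r$ by
\[
r=\nu\,\chi\big(s(1-s)/\nu\big),
\]
and we keep $m=\frac\lambda3a^3r^3$. Constants depend on $b,c,\lambda,T$, but not on $\nu$. The partial derivatives in $(x,h)$ of order $j\le3$ satisfy
\begin{equation}\label{mbounds}
|\pa^jm|\le Cr^{3-j},\qquad |\pa^j\log r|\le Cr^{-j}\quad(j\ge1),\qquad m\ge r^3/C .
\end{equation}
Moreover $m_h\ge0$ where $s\le\frac12$.

By modifying $c$ within distance $\nu^2$ of the endpoints, we obtain a smooth $h_0$ with
\[
h_0'(0)=h_0'(L)=0,\qquad |h_0-c|\le C\nu^2,\qquad |h_0'|\le C,\qquad |h_0''|\le C\nu^{-2}.
\]
The problem $h_t=(mh_x)_x-1$, with $h_x=0$ at the endpoints and $h(0)=h_0$, is uniformly parabolic. It has a global solution of class $C^{1+\alpha/2,2+\alpha}$, smooth for $t>0$ \cite[Chapter V]{LSU}. We write
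\[
P=h_x,\qquad W=h_{xx},\qquad \mu=-h_t,\qquad q=mP,
\]
and we denote by $D$ the total $x$ derivative, so that $Dm=m_x+m_hP$.

Initially $r=\nu$, so $\mu=1+O(\nu)$. Differentiating in time gives
\[
\mathcal L\mu=0,\qquad\text{where }\ \mathcal Lf=f_t-(mf_x+m_hPf)_x,
\]
with $\mu_x=0$ at the endpoints. By the maximum principle, $\mu\ge0$ and $\min h_0-t\le h\le h_0$. In particular $s$ is bounded. Also $q_x=1-\mu\le1$, so $|q|\le L$.

\subsection{Second derivative}

\begin{lem}\label{lem:curv}
If $|P|\le M$ up to a time $\tau\le T$, then $r^2|W|\le C_M$ and $|1-\mu|\le C_Mr$ up to time $\tau$.
\end{lem}

\begin{proof}
We use Bernstein's method. Let $\mathcal A=\pa_t-m\pa_x^2$. From $P_t=(mP)_{xx}$, $W_t=(mP)_{xxx}$ and \eqref{mbounds},
\[
\mathcal Ah=O(1),\qquad \mathcal AP=O(r^2|W|+r),\qquad \mathcal AW=O(r^2|W_x|+r^2W^2+r|W|+1).
\]
For $\varsigma=\pm1$, let $\beta=\kappa\big(P+\varsigma(L/2-x)\big)^2$, with $\kappa=\frac14(M+L)^{-2}$. As a function of $(x,P)$, it satisfies $\beta_{PP}-\beta_P^2\ge\kappa$.

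Consider a maximum of $\varsigma r^2We^\beta$ over $(t,x,\varsigma)$. We may assume that $\varsigma W\ge1$ there. We may also assume $t>0$, since $r^2|W|\le C$ initially. Put $\Psi=\log|W|+2\log r+\beta$, so that
\[
\Psi_x=\frac{W_x}W+\beta_PW+O(1/r).
\]

If the maximum is at an endpoint, then $P=P_t=0$ there. This gives $mW_x=-2m_xW$, hence $W_x/W=O(1/r)$. At $x=0$ we get $0\ge\Psi_x=\kappa L|W|+O(1/r)$. At $x=L$ we get $0\le\Psi_x=-\kappa L|W|+O(1/r)$. In both cases $r|W|\le C_M$.

If the maximum is interior, then $W_x/W=-\beta_PW+O(1/r)$ and $\mathcal A\Psi\ge0$. On the other hand,
\begin{align*}
\mathcal A\log|W|&=\frac{\mathcal AW}{W}+m\frac{W_x^2}{W^2}=m\beta_P^2W^2+O(r^2|W|+1),\\
\mathcal A\log r&=O(1/r),\\
\mathcal A\beta&=-m\beta_{PP}W^2+O(r^2|W|+r).
\end{align*}
Thus $\kappa mW^2\le C_M(r^2|W|+1/r)$. Multiplying by $r$, we obtain $r^2|W|\le C_M$.

The second bound follows from $1-\mu=mW+(Dm)P$.
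\end{proof}

\subsection{First derivative}

The key point is that the solution decreases in time at a definite rate. We exploit this by comparing space and time derivatives, a device familiar from the porous medium equation \cite{CVW}.

\begin{lem}\label{lem:slope}
For small $\nu$, one has $|P|\le C$ on $[0,T]$. Moreover, there is $t_1>0$ independent of $\nu$ such that $\mu\ge\frac12$ on $[0,t_1]$.
\end{lem}

\begin{proof}
\emph{Short times.} We have $P=0$ at the endpoints, and
\[
P_t=mP_{xx}+(2Dm+m_hP)P_x+(m_{xx}+2m_{xh}P+m_{hh}P^2)P .
\]
So $\max|P|$ grows at a rate at most $C(1+\max|P|)^3$, and it stays bounded on a time interval independent of $\nu$. On this interval, Lemma \ref{lem:curv} gives first $\mu\le C$, hence $r\le C(t+\nu)$, and then $|1-\mu|\le C(t+\nu)$. We fix $t_1$ so that $\mu\ge\frac12$ on $[0,t_1]$.

Since $\mu\ge0$, we have $c-h\ge t_1/4$ for $t\ge t_1$. So there is $r_*>0$ such that, for $t\ge t_1$,
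\begin{equation}\label{alt}
\text{at each point, either }m_h\ge0\text{ or }r\ge r_*.\quad\text{In particular }m_h/m\ge-C .
\end{equation}

\emph{Comparison of $P$ with $\mu$.} Let $p(x,h)=b'+sa'$ and $S=P-p$. Then $p_h=a'/a$ and $m_x+pm_h=3ma'/a$. Direct computation gives
\[
\mathcal LP=(m_xP)_x,\qquad \mathcal Lp=-p_h\mu-(mp_x+mp_hP+m_hpP)_x ,
\]
and therefore
\[
\mathcal LS=\frac{a'}a\mu+\Big(4\frac{a'}aq+mp_x\Big)_x .
\]
As $|q|\le L$ and $q_x=1-\mu$, we deduce $|\mathcal LS|\le C(1+\mu+|S|)$. We claim that for $\tau\le T$ and $0<\mu_*\le1$,
\begin{equation}\label{cone}
\mu\ge\mu_*\ \text{ on }[t_1,\tau]\quad\Longrightarrow\quad |S|\le C_1\,\mu/\mu_*\ \text{ on }[t_1,\tau],
\end{equation}
with $C_1$ independent of $\tau$ and $\mu_*$.

To see this, let $k(t)=k_0e^{k_0t}/\mu_*$, with $k_0\ge1$ large. At $t=t_1$ and at the endpoints, $|S|\le C<k_0\le k\mu$. Suppose that $f=k\mu\mp S$ first vanishes at an interior point. Then $\mathcal Lf\le0$ there. But $|S|=k\mu\ge\max(1,\mu)$ at this point, so $\mathcal Lf\ge(k_0-3C)k\mu>0$. This contradiction proves \eqref{cone}.

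\emph{Lower bound on $\mu$.} Using $mW=1-\mu-(Dm)P$ and \eqref{mbounds}, we write $\mathcal L\mu=0$ as
\[
\mu_t=m\mu_{xx}+(Dm+m_hP)\mu_x+\Big(\frac{m_h}m(1-\mu)+O(1+P^2)\Big)\mu .
\]
Let $B>0$, and suppose that $\mu$ reaches $\frac14e^{-Bt}$ for the first time at $\tau\in(t_1,T]$. We apply \eqref{cone} with $\mu_*=\frac14e^{-B\tau}$. It gives $|S|\le C_1$ at the touching point. By \eqref{alt}, the coefficient of $\mu$ is at least $-C_2$ there, with $C_2$ independent of $B$. At this point we also have $\mu_x=0$, $\mu_{xx}\ge0$ and $\mu_t\le-B\mu$; this remains true at an endpoint, thanks to the Neumann condition. For $B>C_2$ we reach a contradiction. Thus $\mu\ge1/C$ on $[t_1,T]$, and \eqref{cone} yields
\begin{equation}\label{Pmu}
|P|\le C_3(1+\mu).
\end{equation}

\emph{Conclusion.} Fix $t\in[t_1,T]$ and consider a positive maximum of $|P|$. It is interior, so $W=0$ and
\[
\mu=1-m_hP^2-m_xP .
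\]
Let $0<r_0<r_*$. If $r\le r_0$ at this point, then $m_h\ge0$ by \eqref{alt}, hence $\mu\le1+Cr_0^2|P|$. For $r_0$ small, \eqref{Pmu} then gives $|P|\le4C_3$. If $r\ge r_0$, then $|P|\le L/m\le C$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:film}}

By Lemmas \ref{lem:curv} and \ref{lem:slope}, the quantities $h_x$, $h_t$, $q_x$ and $r^2h_{xx}$ are bounded on $[0,T]$, uniformly in $\nu$. Along a diagonal subsequence $\nu\to0$, the solutions converge locally uniformly to a Lipschitz function $h$. It is nonincreasing in time and $h(0)=c$. Since $\mu\ge\frac12$ on $[0,t_1]$, we have $h<c$ for $t>0$.

The regularized $r$ converges locally uniformly to $(s(1-s))_+$. For fixed $t>0$, the second derivatives are therefore bounded on compact subsets of $\{x\in[0,L]:h>b\}$, and the first derivatives converge uniformly there. This gives item 2. On $\{h\le b\}$ the fluxes tend to zero. So the fluxes converge pointwise to $mh_x$, which gives item 3.

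Finally, $q_x=0$ almost everywhere on $\{h\le b\}$, so $h_t=-1$ there. Hence $h\ge b-t$, and item 1 is proved. \qed

\end{document}
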